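# A Hamiltonian system with eight channels of escape: Wada boundaries of almost full dimension at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the three-dimensional perturbed harmonic oscillator with eight channels of escape, whose basins were explored numerically by Zotos. We prove that, for every $\varepsilon>0$ and all sufficiently large energies, the five-dimensional energy surface contains a compact set of trapped orbits of Hausdorff dimension greater than $5-\varepsilon$, each point of which lies on the boundary of all eight basins. Thus the dimension of the basin boundaries tends to its largest possible value as the energy grows, and the uncertainty exponent tends to zero. We split the study into three cases: trapped orbits near a coordinate axis, orbits approaching an invariant plane, and orbits inside that plane, which gain action until they escape. The proof uses no numerical computation.

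## 1 Introduction

When a Hamiltonian system has several exits, the initial conditions leading to one of them form a basin of escape. The boundaries of these basins are often fractal [1], and their dimension determines how hard it is to predict the exit [2]. Three or more basins may even share boundary points, which are called Wada points [3]. For two degrees of freedom there is extensive numerical evidence of both phenomena (e.g., [4, 5]), and for planar maps there is a rigorous criterion for the Wada property [6].

Much less is known for three degrees of freedom. Dimension formulas have been proposed and tested numerically [7]. In scattering from four Morse hills, the computed dimension falls with the energy, and only isolated Wada points survive above a critical energy [8, 9].

The model of the present article was studied by Zotos [10] for energies $7.5\le h\le18.5$. He found highly fractal grids of initial conditions near the escape energy. At higher energies, well-formed basins emerged and covered up to about 90% of a grid. A similar loss of fractality was reported for a planar oscillator with four channels [11]. We know of no proof that the boundaries in the model of [10] are fractal at any energy.

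Dimensions close to the maximum are known in other settings. Numerical work points to full dimension in non-hyperbolic planar scattering [12]. Hyperbolic sets of dimension close to two exist for the standard map at large parameter [13, 14]. The oscillatory motions of certain restricted three-body problems have full dimension for generic parameters in suitable open sets [15]. These theorems concern two-dimensional maps.

Our aim is to show that, in the model of [10], the boundaries are fractal, that all eight basins meet on them, and that their dimension becomes maximal at high energy.

**Theorem.** *Let $B_1,\dots,B_8$ be the basins of escape in the energy surface $H=h$ of the potential (1), and let $W_h=\partial B_1\cap\dots\cap\partial B_8$. For every $\varepsilon>0$ there is $h_0$ such that, for all $h\ge h_0$, the set $W_h$ contains a compact invariant set of Hausdorff dimension greater than $5-\varepsilon$. In particular,*
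$$\lim_{h\to\infty}\dim_H W_h=5 .$$

Several of our tools are borrowed. The adiabatic separation along the arms of an $x^2y^2$ potential appears in [16], and the scattering of an oscillator whose frequency passes through zero appears in [17]. Orbits are constructed by the anti-integrable method [18, 19]. Large twist is the source of large dimension, as in [13]. Our Sturm comparison is of the kind used for radial solutions of elliptic equations [20].

The article is organized as follows. Section 2 describes the potential and defines the basins. Section 3 develops the asymptotic methods. Section 4 treats the three types of orbits and proves the Theorem. Section 5 contains the discussion.

## 2 Properties of the model potential

With $\mathbf x=(x,y,z)$ and $Q=x^2y^2+y^2z^2+z^2x^2$, the model is
$$H=\tfrac12|\dot{\mathbf x}|^2+V=h,\qquad V=\tfrac12|\mathbf x|^2+Q-x^2y^2z^2. \tag{1}$$
The equations of motion are
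$$\ddot x=x\,[\,2(y^2-1)(z^2-1)-3\,] \tag{2}$$
and its cyclic permutations. They are invariant under permutations and sign changes of the coordinates. Besides the origin there are eight equilibria, one in each octant, at the escape energy $h_{\rm esc}=\frac72+3\sqrt{3/2}$. We always take $h>h_{\rm esc}$.

We say that an orbit *escapes* if it is unbounded in forward time, possibly in finite time.

**Lemma 1.** *An orbit escapes if and only if at some time $|\mathbf x|^2>3h$ and $\mathbf x\cdot\dot{\mathbf x}>0$. From then on it stays in one open octant.*

*Proof.* Necessity is clear. Eliminating $x^2y^2z^2$ by means of the energy gives
$$\frac{d^2}{dt^2}\,\tfrac12|\mathbf x|^2=4|\dot{\mathbf x}|^2+2Q+2|\mathbf x|^2-6h ,$$
which proves sufficiency and shows that $|\mathbf x|$ keeps increasing. On the coordinate planes $V\ge\frac12|\mathbf x|^2$, so they cannot be reached when $|\mathbf x|^2>2h$. ∎

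The basin $B_i$ consists of the points of the energy surface that escape in the $i$-th octant. By Lemma 1 the basins are open. They are invariant under the flow, and the eight sign changes permute them transitively. In Section 4.4 we show that the Theorem also holds if escape is defined by the cutoff surface $Q=h$ used in [10].

## 3 Analytical methods

### 3.1 The return map near the $x$ axis

Put
$$w=\tfrac1{\sqrt2}(y+z,\;y-z),\quad p=\dot w,\quad P(w)=y^2z^2=\tfrac14(w_1^2-w_2^2)^2,\quad U=|w|^2-P .$$
Write $x=\sqrt{2E}\sin\varphi$ and $\dot x=\sqrt{2E}\cos\varphi$, and let $s=\sin\varphi$, $D=1+2s^2U$. Then
$$H=ED+\tfrac12|p|^2+\tfrac12|w|^2+P,\qquad \dot\varphi=D .$$
As long as $E,D>0$, we may use $\varphi$ as time. The motion of $(w,p)$ on the energy surface then has the Hamiltonian $\mathcal H=h-E$, that is,
$$\mathcal H=\frac{N-\frac12(\Omega^2-3)P}{D},\qquad N=\tfrac12|p|^2+\tfrac12\Omega^2|w|^2, \tag{3}$$
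where $\Omega^2=1+\lambda^2s^2$ and $\lambda=2\sqrt h$. The map from $\varphi=0$ to $\varphi=\pi$ is the return map to the section $x=0$. It is the same for both signs of $\dot x$, and this sign alternates at each return. In all our estimates $\mathcal H=O(\lambda^{3/2})$ and $D\to1$, so $E,D>0$ for large $h$.

Let $S(\varphi)=\int_0^\varphi\Omega$ and $\mu=S(\pi)$. Let $v$ solve $v''+\Omega^2v=0$, with $v=\Omega^{-1/2}e^{i\pi/4-iS}$ and $v'=-i\Omega v$ at $\varphi=\pi/2$. Then $v(\pi-\varphi)=ie^{-i\mu}\overline{v(\varphi)}$. For $0<\varphi<\pi$ and $\lambda s^2$ large, the Liouville–Green approximation [21, Ch. 6] gives
$$v=\Omega^{-1/2}e^{i\pi/4-iS}\Big(1+O\big(\tfrac1{\lambda s^2}\big)\Big),\qquad v'=-i\Omega v\Big(1+O\big(\tfrac1{\lambda s^2}\big)\Big). \tag{4}$$
We introduce the canonical amplitude $\zeta=(\zeta_1,\zeta_2)\in\mathbb C^2$ by
$$w=\sqrt2\,\mathrm{Re}(\zeta v),\qquad p=\sqrt2\,\mathrm{Re}(\zeta v').$$
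Its value at $\varphi=0$ is our coordinate on the section. Define
$$J=|\zeta|^2,\qquad S_1+iS_2=2\bar\zeta_1\zeta_2,\qquad G=\frac{\pi}{16}\big(19J^2-3S_1^2-2S_2^2\big).$$
Let $\Phi^t$ be the flow of $\zeta'=i\,\partial G/\partial\bar\zeta$, and let
$$A\zeta=\sigma\,\mathrm{Re}\,\zeta+i\sigma^{-1}\,\mathrm{Im}\,\zeta,\qquad\sigma=1+\sqrt2 .$$

**Proposition 1.** *On any bounded set of $\zeta$, the return map is defined for large $h$ and equals $A_h\circ e^{-i\mu}\Phi^1$, where $A_h\to A$ in $C^2$ as $h\to\infty$.*

*Proof.* Let $m=\sqrt\lambda+\lambda s$. By (4), and by Gronwall's inequality in the variable $\tau=\sqrt\lambda\,\varphi$ near the ends, $v=O(m^{-1/2})$ and $v'=O(m^{1/2})$ on $[0,\pi]$. Hence, for bounded $\zeta$,
$$\mathcal H-N=-\tfrac12\Omega^2P-2s^2|w|^2N+O(1/\lambda).$$
This function and each of its $\zeta$-derivatives are bounded uniformly in $\lambda$ and $\varphi$. The amplitude obeys $\zeta'=-i\,\partial(\mathcal H-N)/\partial\bar\zeta$.

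On compact subintervals of $(0,\pi)$, put $\hat\zeta=\zeta e^{i\pi/4-iS}$. Then
$$\mathcal H-N=-\tfrac18P(2\,\mathrm{Re}\,\hat\zeta)-s^2J\,|2\,\mathrm{Re}\,\hat\zeta|^2+o(1).$$
The mean of this expression over the fast phase $S$ is
$$-\tfrac1{16}(3J^2-3S_1^2-2S_2^2)-2s^2J^2 .$$
Its two terms Poisson commute, and its integral over $[0,\pi]$ is $-G$. The integrals of the oscillating terms tend to zero, since $S'\to\infty$. By Gronwall's inequality the map $\zeta(0)\mapsto\zeta(\pi)$ converges uniformly to $\Phi^1$. Its third derivatives are uniformly bounded, so it converges in $C^2$.

It remains to pass from the frame $v(\varphi)$ to the frame $v(\varphi-\pi)$. Put $\varphi=\pi+\tau/\sqrt\lambda$. By (4), the functions $\lambda^{1/4}v(\varphi-\pi)$ and $\lambda^{1/4}e^{i\mu}v(\varphi)$ converge to solutions of $q''+\tau^2q=0$. These are asymptotic to $|\tau|^{-1/2}e^{i\pi/4\mp i\tau^2/2}$ as $\tau\to\pm\infty$, respectively.

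The even and odd solutions $q_e,q_o$ of this equation are, for $\tau>0$, the Bessel expressions $\frac12\sqrt{\pi\tau}\,J_{\mp1/4}(\tau^2/2)$. They behave like $\tau^{-1/2}\cos(\tau^2/2-\pi/8)$ and $\tau^{-1/2}\cos(\tau^2/2-3\pi/8)$. So $c_eq_e+c_oq_o$ behaves like $|\tau|^{-1/2}\mathrm{Re}(\zeta_\pm e^{i\pi/4\mp i\tau^2/2})$ as $\tau\to\pm\infty$, where
$$\begin{aligned}\zeta_+&=(c_e+c_o)\cos\tfrac\pi8+i(c_o-c_e)\sin\tfrac\pi8,\\ \zeta_-&=(c_e+c_o)\sin\tfrac\pi8+i(c_o-c_e)\cos\tfrac\pi8 .\end{aligned} \tag{5}$$
Since $\cot\frac\pi8=\sigma$, we have $\zeta_+=A\zeta_-$. The change of frame is therefore $(A+o(1))e^{-i\mu}$. ∎

We now fix a large number $K$ and measure $\zeta$ in units of $\sqrt K$. The return map becomes
$$F=\tilde A\circ e^{-i\mu}\Phi^K, \tag{6}$$
where, for fixed $K$, $\tilde A\to A$ in $C^2$ on bounded sets as $h\to\infty$. The sign changes of $y$ and $z$ act as $\pm1$ and $\pm R$, where $R(\zeta_1,\zeta_2)=(\zeta_2,\zeta_1)$. Both factors in (6) commute with these maps. Both also preserve the plane $\Pi=\{\zeta_2=0\}$, which corresponds to $y=z$, $\dot y=\dot z$.

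### 3.2 The averaged flow

The flow $\Phi^t$ preserves $J$ and $G$, and its equations are
$$\zeta_1'=\tfrac{i\pi}8\big[19J\zeta_1-(3S_1-2iS_2)\zeta_2\big],\qquad \zeta_2'=\tfrac{i\pi}8\big[19J\zeta_2-(3S_1+2iS_2)\zeta_1\big].$$
With $\chi=\chi_1+i\chi_2=\zeta_2/\zeta_1$, we have
$$G=\frac{\pi J^2}{16}(19-4r),\qquad r=\frac{3\chi_1^2+2\chi_2^2}{(1+|\chi|^2)^2},$$
$$(\arg\zeta_1)'=\frac{\pi J}8\Big[19-\frac{2(3\chi_1^2+2\chi_2^2)}{1+|\chi|^2}\Big].$$
Let $\mathcal D_+=\{|\chi|<1,\ r<\frac12\}$ and $\mathcal D_-=R\mathcal D_+$. In $\mathcal D_+$ the function $r$ increases along rays. Hence $\chi$ moves on closed curves around the centre $\chi=0$, where the linearized motion is
$$\chi_1'=\tfrac{\pi J}2\chi_2,\qquad\chi_2'=-\tfrac{3\pi J}4\chi_1 .$$

Take angle variables for this planar motion, and add a function of $\chi$ to $\arg\zeta_1$ so that it advances uniformly. This standard construction [22] gives analytic coordinates $(J,\theta,u)$ on $\mathcal D_+$, with
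$$u=\sqrt r\,e^{i\psi}=\sqrt3\chi_1+i\sqrt2\chi_2+O(|\chi|^2)$$
and $\theta=\arg\zeta_1$ on $\Pi$. In these coordinates $e^{-i\mu}\Phi^K$ fixes $J$ and $r$, and acts on $\vartheta=(\theta,\psi)$ by
$$\vartheta\mapsto\vartheta+KI-(\mu,0),\qquad I=\big(J\omega(r),\,-J\nu(r)\big). \tag{7}$$
The functions $\omega,\nu$ are analytic on $[0,\frac12)$, and
$$\omega(0)=\frac{19\pi}8,\qquad\nu(0)=\frac{\sqrt6\,\pi}4 .$$
Note that $\nu(0)/\omega(0)=2\sqrt6/19$ is irrational. On $\mathcal D_-$ we use the coordinates transported by $R$.

We have $\omega\ge2\pi$. Also $\nu\to0$ as $r\to\frac12$, because the curves approach the equilibria $\chi=\pm i$. Thus $\nu/\omega$ is not constant, and its derivative has only isolated zeros in $[0,\frac12)$. We call a torus $\{J,r=\text{const}\}$, with $r>0$, *twisting* if this derivative is non-zero on it. Near such a torus, $(I,\vartheta)$ are coordinates. All tori with small $r>0$ are twisting.

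Near $\Pi$, the map $A$ takes $(J,\theta,u)$ to a point with
$$\tilde J=J\big(a(\theta)+O(|u|)\big),\qquad\tilde u=M(\theta)u+O(|u|^2). \tag{8}$$
Here $a(\theta)=\sigma^2\cos^2\theta+\sigma^{-2}\sin^2\theta$, and $M(\theta)$ is the real-linear map $\chi\mapsto A(e^{i\theta}\chi)/A(e^{i\theta})$ written in the variable $\sqrt3\chi_1+i\sqrt2\chi_2$.

Choose $\theta_*$ with $a(\theta_*)=1$; then $a'(\theta_*)\ne0$. The matrix $M(\theta_*)$ has determinant one, and its smaller singular value is at most $\sqrt{3/2}/\sigma<0.51$. Hence there are angles $\psi_*$ and $\psi_s$ with
$$|M(\theta_*)e^{i\psi_*}|=1,\qquad\partial_\psi|M(\theta_*)e^{i\psi}|\,\Big|_{\psi_*}\ne0,\qquad|M(\theta_*)e^{i\psi_s}|<0.51 . \tag{9}$$

### 3.3 The adiabatic invariant in the plane $y=z$

Proposition 1 covers bounded amplitudes, whereas escape will occur at $|\zeta|^2$ of order $\sqrt\lambda$. In the plane $y=z$ we can follow orbits that far. Define a scaled action $j$ and a phase $\Theta$ by
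$$\sqrt\Omega\,w_1-ip_1/\sqrt\Omega=(2\sqrt\lambda\,j)^{1/2}e^{i\Theta}.$$

**Lemma 2.** *There are absolute constants $\varrho_0,L_0>0$ with the following property. Let $L\ge L_0$, let $\lambda$ be large in terms of $L$, and put $\Delta=[L/\sqrt\lambda,\ \pi-L/\sqrt\lambda]$. Suppose that an orbit in $\Pi$ has $j=j_0\le\varrho_0L$ at some point of $\Delta$, and put $\epsilon=j_0/L+L^{-2}$. Then $j=j_0(1+O(\epsilon))$ throughout $\Delta$, and the increase of $\Theta$ over $\Delta$ is*
$$\int_\Delta\Omega\,d\varphi-\frac{19\pi}8\sqrt\lambda\,j_0\big(1+O(\epsilon)\big)+O(1). \tag{10}$$
*The implied constants are absolute.*

*Proof.* Put $X=w_1$, $Z=p_1/\Omega$ and $b=(s^2,\Omega^{-2})\in[0,1]^2$. Then $\mathcal H=\Omega^2k(X,Z;b)$, where
$$k=\frac{\frac12(X^2+Z^2)-\frac18(1-3\Omega^{-2})X^4}{1+2s^2(X^2-\frac14X^4)},$$
and the equations are $X'=\Omega k_Z$, $Z'=-\Omega k_X-(\Omega'/\Omega)Z$.

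Near the origin let $(\varrho,\Psi)$ be action-angle variables of $k$ for fixed $b$. They depend analytically on $b$, and they can be chosen so that
$$\varrho=\tfrac12(X^2+Z^2)(1+O(\varrho)),\qquad\Psi=\Theta+O(\varrho).$$
Averaging the quartic terms gives
$$k=\bar k(\varrho;b)=\varrho-k_2\varrho^2+O(\varrho^3),\qquad k_2=\tfrac3{16}(1-3\Omega^{-2})+2s^2 .$$
For $\mathcal J=\Omega\varrho$ we obtain
$$(\log\mathcal J)'=\frac{\Omega'}\Omega\Big(1-\frac{Z\,\partial_Z\varrho}\varrho\Big)+b'\cdot\partial_b\log\varrho, \tag{11}$$
$$\Psi'=\Omega\,\partial_\varrho\bar k-\frac{\Omega'}{2\Omega}\sin2\Psi+O(\varrho/s). \tag{12}$$
The right side of (11) has zero mean in $\Psi$, because $\oint Z\,dX=2\pi\varrho$ for every $b$. The quantities $\Omega'/\Omega$ and $b'$ are $O(1/s)$, and their derivatives are $O(1/s^2)$.

Let $g$ be either the right side of (11) or $(\Omega'/\Omega)\sin2\Psi$, and let $\hat g$ be its zero-mean primitive in $\Psi$. Since $\Omega\ge\lambda s$, along the orbit
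$$\frac{\hat g}{\Omega\,\partial_\varrho\bar k}=O\Big(\frac1{\lambda s^2}\Big),\qquad\frac d{d\varphi}\,\frac{\hat g}{\Omega\,\partial_\varrho\bar k}=g+O\Big(\frac1{\lambda s^3}\Big).$$
Therefore $\int g\,d\varphi=O(L^{-2})$ over any subinterval of $\Delta$ on which $\varrho$ is small.

It follows that $\mathcal J$ is constant up to a factor $1+O(L^{-2})$. Then $\varrho=\mathcal J/\Omega=O(j_0/L)$, so $\varrho$ does remain small on all of $\Delta$. As $\mathcal J=\sqrt\lambda\,j\,(1+O(\varrho))$, the first claim follows.

Finally, integrate (12), using
$$\Omega\,\partial_\varrho\bar k=\Omega-2k_2\mathcal J+O(\mathcal J^2/\Omega),\qquad\int_\Delta k_2\,d\varphi\to\frac{19\pi}{16}.$$
The remainders contribute $O(\mathcal J^2\lambda^{-1}\log\lambda)$ and $O(\mathcal J\lambda^{-1/2})$. Both are $o(\mathcal J)$ for fixed $L$, which gives (10). ∎

Near a crossing of $x=0$, put $\varphi=n\pi+\tau/\sqrt\lambda$ and use the variables $(y,\ p_1/\sqrt{2\lambda})$. As $\lambda\to\infty$, the system (3) in $\Pi$ converges, with derivatives on compact sets, to
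$$y''+\tau^2f(y)=0,\qquad f(y)=y-y^3. \tag{13}$$
The action becomes $j=|\tau|y^2+y'^2/|\tau|$. Both systems fix the origin, so the approximation is also uniform relative to the size of the solution.

## 4 Analytical results

In Sections 4.1 and 4.2, $K$ is sufficiently large and $\tilde A$ lies in a sufficiently small $C^2$-neighbourhood of $A$ on a fixed ball. No constant depends on $K$ or $\mu$.

### 4.1 Case I: Orbits trapped near the $x$ axis

We call $\zeta$ a *transition* from a torus $T$ to a torus $T'$ if $\zeta\in T$, $A\zeta\in T'$, both tori are twisting, and $A(T)$ is transversal to $T'$ at $A\zeta$.

**Lemma 3.** *There are arbitrarily small $r_0>0$ for which the torus $T=\{J=1,\ r=r_0\}\subset\mathcal D_+$ has a transition to itself. Moreover, $r_0$ can be chosen so that a finite chain of transitions leads from tori arbitrarily close to $T$ to tori arbitrarily close to $RT$.*

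*Proof.* On $\{J=1,\ r=r_0\}$, regard $(\tilde J,\tilde r/r_0)$ as a function of $(\theta,\psi)$. By (8), as $r_0\to0$ it converges in $C^1$ to $(a(\theta),|M(\theta)e^{i\psi}|^2)$. By (9), this limit equals $(1,1)$ at $(\theta_*,\psi_*)$ and has non-zero Jacobian there. The implicit function theorem gives a transition from $T$ to itself for every small $r_0$.

Transversality means that the differentials of $J$, $G$, $J\circ A$ and $G\circ A$ are independent. This is the non-vanishing of a polynomial, which we have just seen is not identically zero. So transitions are open and dense among the points $\zeta$ with $\zeta,A\zeta\in\mathcal D_+\cup\mathcal D_-$.

Let $n$ be large and odd. Put $\zeta^0=(1+\sigma^{2n})^{-1/2}(i\sigma^n,1)$, and let $T$ be the torus through $\zeta^0$. The point $A^l\zeta^0$ has $\chi=-i\sigma^{2l-n}\ne\pm i$, so it lies in $\mathcal D_+\cup\mathcal D_-$. Also $A^n\zeta^0\in RT$. An arbitrarily small perturbation of $\zeta^0$ makes all the points $A^l\zeta^0$, $0\le l<n$, transitions. ∎

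We fix $T$ with $\sqrt{r_0}$ below the absolute constant $u_0$ of Lemma 4, and we denote its transition to itself by $\mathsf t$.

By the implicit function theorem, near any transition $\tilde A$ can be written as
$$\tilde A\big(I,\alpha(I,I')\big)=\big(I',\beta(I,I')\big).$$
Here $I$ and $I'$ range over small closed squares, the *entry* and *exit* squares, and $\alpha,\beta$ are bounded in $C^1$ uniformly in $\tilde A$. By transversality, $\partial\alpha/\partial I'$ and $\partial\beta/\partial I$ are invertible.

For $\mathsf t$ we take both squares equal to one square $\mathcal Q$ centred at $T$. We choose it so small that $\alpha$ and $\beta$ oscillate by less than $1$, $\alpha$ is bi-Lipschitz in $I'$, and $\beta$ is bi-Lipschitz in $I$. We then fix a chain as in Lemma 3, from the interior of $\mathcal Q$ to the interior of $R\mathcal Q$. From now on we use only this chain and the four transitions $\pm\mathsf t$, $\pm R\mathsf t$.

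An *itinerary* is a sequence of transitions $\mathsf t_n$ and of points
$$c_n\in K^{-1}\big((\mu,0)+2\pi\mathbb Z^2\big).$$
We require $c_n$ to lie in a fixed smaller square, interior both to the exit square of $\mathsf t_{n-1}$ and to the entry square of $\mathsf t_n$. By (7), the points $\mathbf p_n=(I_n,\beta_{n-1}(I_{n-1},I_n))$ form an orbit of $F$ if
$$I_n=c_n+K^{-1}\big[\alpha_n(I_n,I_{n+1})-\beta_{n-1}(I_{n-1},I_n)\big]. \tag{14}$$
For large $K$, the right side is a contraction with constant at most $\frac12$ in the supremum norm. This has three consequences.

* (a) Every bi-infinite itinerary determines a unique solution of (14). So does every itinerary indexed by $n<n_1$, together with a prescribed value $I_{n_1}$ in the last exit square.
* (b) If the data of two solutions agree at all indices within distance $l$ of $n$, their points $\mathbf p_n$ differ by $O(2^{-l})$. This includes the case where both end nearby with the same prescribed value.
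* (c) For a fixed itinerary, $\mathbf p_{n_1}$ is a Lipschitz function of $I_{n_1}$, with a constant independent of $K$.

Let $\Lambda$ be the set of points on the orbits with $\mathsf t_n=\mathsf t$ for all $n\in\mathbb Z$. It is compact and invariant under $F$.

**Proposition 2.** $\dim_H\Lambda\ge4-C/\log K$.

*Proof.* There are at least $cK^2$ choices for each $c_n$. Consider two itineraries, and let $d_n$ be the distance between their values $I_n$.

If their points $c_n$ differ, then (14) gives $d_n\ge(2\pi-2)/K\ge1/K$. If they agree, then (14) and the bi-Lipschitz properties give
$$d_{n+1}\le C(Kd_n+d_{n-1}),\qquad d_{n-1}\le C(Kd_n+d_{n+1}).$$
The distance between the two points $\mathbf p_1$ is comparable to $\max(d_0,d_1)$. Hence, if the itineraries differ at some $|n|\le l$, this distance is at least $(CK)^{-l-2}$.

Choose the $c_n$ independently and uniformly, and push this measure forward by $\mathbf p_1$. A set of diameter less than $(CK)^{-l-2}$ then has measure at most $(cK^2)^{-2l-1}$. The mass distribution principle [23] gives
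$$\dim_H\Lambda\ge\frac{2\log(cK^2)}{\log(CK)}\ge4-\frac{C'}{\log K}.\qquad∎$$

### 4.2 Case II: Orbits approaching the plane $y=z$

We call a Lipschitz curve $J\mapsto(\theta,u)$, $J\in[1-\delta,1+\delta]$, *admissible* if
$$0<|u|\le u_0,\qquad|(\log|u|)'|\le C_0,\qquad|\theta'|+|\psi'|\le C_1 .$$

**Lemma 4.** *There are absolute constants $C_0,\delta_0,u_0>0$ with the following property. Given $C_1\ge C_0$ and $\delta\le\delta_0$, let $K$ be large and $\tilde A$ close to $A$. Then the image under $F$ of any admissible curve contains an admissible curve on which $\max|u|$ is at most $\frac34$ of its former value.*

*Proof.* Fix $d>0$ such that $a'(\theta)\ne0$ and $|M(\theta)e^{i\psi}|\le0.6$ whenever $|\theta-\theta_*|\le d$ and $|\psi-\psi_s|\le2d$. The direction $(\omega(0),-\nu(0))$ is irrational. So there is $\ell$ such that every segment of length $\ell$ in this direction passes within $d/4$ of $(\theta_*,\psi_s)$ modulo $2\pi$.

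After the shear (7), the derivative of $\vartheta$ with respect to $J$ along the curve is
$$K\big[(\omega(0),-\nu(0))+O((1+C_0)u_0^2)\big]+O(C_1).$$
Take $u_0$ small in terms of $C_0$, $d$ and $\ell$, and then $K$ large. The sheared curve contains a piece with $J=1+O(1/K)$ on which $\theta$ runs through $[\theta_*-d,\theta_*+d]$ and $|\psi-\psi_s|\le2d$. Using $\theta$ as parameter on this piece, we have
$$\frac{dJ}{d\theta}=O(1/K),\qquad\frac{d\log|u|}{d\theta}=O(1/K),\qquad\Big|\frac{d\psi}{d\theta}\Big|\le1 .$$

Since $\tilde A$ preserves $\Pi$, it acts on $u$ by $\tilde u=\tilde M(J,\theta,u)u$. The matrix $\tilde M$ is bounded in $C^1$ and close to $M(\theta)$. Therefore $|\tilde u|\le\frac34|u|$, and the $\theta$-derivatives of $\log|\tilde u|$, $\tilde\psi$ and $\tilde\theta$ are bounded by an absolute constant.

By (8), $\tilde J$ is $C^1$-close to $a(\theta)$ along the piece. So it is monotone, its derivative is bounded away from zero, and it covers an interval $[1-\delta_0,1+\delta_0]$ with $\delta_0$ absolute. Taking $\tilde J$ as parameter gives the derivative bounds with an absolute constant. This constant does not depend on $u_0$ once $u_0$ is small, and we take it as $C_0$. ∎

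Fix an itinerary indexed by $n<0$, with $\mathsf t_n=\mathsf t$ and with a constant value $c_n=c^*$. Let $\mathbf p(I)$ be the final point of its orbit when $I_0=I\in\mathcal Q$.

By (c), the points $\mathbf p(I)$ with $r=r_0$ and $|J-1|\le\delta$ form an admissible curve $\mathcal C$, where $C_1$ and $\delta$ are independent of $K$. We may assume $\delta<\frac12$ and $2C_1\delta\le1$. Iterating Lemma 4 and applying the Arzelà–Ascoli theorem gives the following.

**Proposition 3.** *The closure of $\bigcup_{n\ge0}F^n(\mathcal C)$ contains a path in $\Pi$ along which $J$ runs from $1-\delta$ to $1+\delta$ and $\theta$ varies by at most $1$.*

### 4.3 Case III: Orbits inside the plane $y=z$

We show that every path as in Proposition 3 contains an escaping point. The main task is to prove that the passage through $x=0$, described by (13), can increase the action at every level.

A non-zero solution of (13) is *captured* if $y$ and $\eta=y'/\tau$ tend to zero as $\tau\to+\infty$. Letting $\lambda\to\infty$ in Lemma 2 shows that its estimate for $j$ holds for (13) on $[L,\infty)$. In particular, a solution is captured as soon as $j(\tau)\le\varrho_0\tau$ at one time $\tau\ge L_0$.

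It follows that the captured data $(y(0),y'(0))$ form an open set. On this set $j^+=\lim j(\tau)$ exists and is positive and continuous. Moreover, for every $M$,
$$j(\tau)=j^+\big(1+O_M(1/\tau)\big)\qquad\text{if }j^+\le M\text{ and }\tau\ge L(M). \tag{15}$$
The incoming action is $j^-(y_0,y_0')=j^+(y_0,-y_0')$.

We need three further facts.

* (i) *A non-zero solution with $|y|<1$ and $\mathcal E=\frac12\eta^2+\frac12y^2-\frac14y^4<\frac14$ at some $\tau>0$ is captured.* Indeed, $\mathcal E'=-\eta^2/\tau$. Suppose $\mathcal E$ had a positive limit. In the time $\tau^2/2$, the solution would then approach a periodic orbit of $\ddot y+f(y)=0$, and $\int\eta^2d\tau/\tau$ would diverge. In particular, the data $(y_0,0)$ with $0<y_0<1$ are captured.
* (ii) *$j^+\to\infty$ as captured data tend to $(1,0)$.* If $j^+\le M$, then (15) makes $|y|<\frac12$ at a time depending only on $M$. This is impossible near the solution $y\equiv1$.
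* (iii) *$j^+$ is not constant on any open set.* By (15), such a set would be carried into annuli of area $O(1/\tau)$, whereas (13) preserves area.

**Lemma 5.** *For every $y_1<1$ and all sufficiently small $\gamma>0$, there is $g>0$ such that*
$$j^+(y_0,\gamma y_0)\ge(1+g)\,j^-(y_0,\gamma y_0)\qquad\text{for }0<y_0\le y_1 .$$

*Proof.* Consider a captured solution with $|y|<1$ for $\tau\ge0$. We call the zeros of $y'$ turning points. Let $\xi$ solve the variational equation
$$\xi''+\tau^2(1-3y^2)\xi=0 .$$

*Claim.* If $\xi y\ge0$ and $\xi'y>0$ at a turning point $\tau_a\ge0$, then $\xi y>0$ and $\xi'y>0$ at the next turning point $\tau_b$.

We may assume $y(\tau_a)>0$. Use Prüfer angles, whose tangents are $y/y'$ and $\xi/\xi'$. The angle of $y$ goes from $\pi/2$ to $3\pi/2$, while that of $\xi$ starts in $[0,\pi/2)$. Since $y''+\tau^2(1-y^2)y=0$ and $1-3y^2\le1-y^2$, the angle of $\xi$ is less than $3\pi/2$ at $\tau_b$.

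On the other hand, differentiating (13) gives
$$\eta''+\big[\tau^2(1-3y^2)-2\tau^{-2}\big]\eta=0,\qquad\text{so}\qquad(\eta\xi'-\eta'\xi)'=-2\eta\xi/\tau^2 .$$
Here $\eta<0$ on $(\tau_a,\tau_b)$ and $\eta$ vanishes at both ends. If $\tau_a=0$, then $\eta=O(\tau^2)$. Suppose that $\xi>0$ on $(\tau_a,\tau_b)$. Then $\eta\xi'-\eta'\xi$ would increase strictly from a non-negative to a non-positive value, which is absurd. So $\xi$ vanishes in $(\tau_a,\tau_b)$, and its angle at $\tau_b$ lies in $(\pi,3\pi/2)$. This proves the Claim.

Apply the Claim with $\tau_a=0$ to the data $(y_0,0)$ and to $(\xi(0),\xi'(0))=(0,1)$. After the rescaling $y=y_0\hat y$, the argument also covers $y_0=0$. Fix $y_2\in(y_1,1)$. By compactness, for all small $\gamma$ the data in the convex region
$$0<y_0<y_2,\qquad|y_0'|<2\gamma y_0$$
are captured. For the same reason they satisfy $\xi y>0$ and $\xi'y>0$ at the first turning point after the first zero of $y$, for all $(\xi(0),\xi'(0))$ in a fixed open cone around $(0,1)$.

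By the Claim, these inequalities hold at all later turning points $\tau_l$. There the variations of $|y(\tau_l)|$ and of $\tau_l$ are
$$\xi\,\mathrm{sign}\,y>0\qquad\text{and}\qquad\frac{\xi'}{\tau_l^2f(y)}>0 .$$
Since $j^+=\lim\tau_l\,y(\tau_l)^2$, the function $j^+$ is non-decreasing along every direction of the cone.

If $j^+$ had equal values at $(y_0,\gamma y_0)$ and $(y_0,-\gamma y_0)$, it would therefore be constant near $(y_0,0)$, contrary to (iii). So $j^+/j^->1$ at $(y_0,\gamma y_0)$ for $0<y_0\le y_1$.

As $y_0\to0$, (15) shows that this ratio tends to its value for the linear equation. By (5) that value exceeds $1$, because
$$|\zeta_+|^2-|\zeta_-|^2=2\sqrt2\,c_ec_o>0 .$$
Compactness now gives $g$. ∎

We use three curves of data at $\tau=0$. The first produces escape.

Let $y_0'>0$ be small. The solution with data $(1,y_0')$ is convex and increasing for $\tau>0$, so it exceeds $2$ with $y'>0$. In contrast, the data $(1,-y_0')$ are captured. Indeed, on $[0,2]$ this solution stays near $1$ and satisfies $1-y^2\ge1-y\ge y_0'\tau$. Hence
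$$\tau^2\big(\mathcal E-\tfrac14\big)=\tfrac12y_0'^2-\tfrac12\int_0^\tau t\,(1-y^2)^2dt\le\tfrac12y_0'^2-\tfrac18y_0'^2\tau^4 .$$
This is negative at $\tau=2$, so (i) applies. By (ii), we can choose a compact segment $\Gamma_2$ of such data $(1,y_0')$ whose endpoints have incoming actions $M_1<M_2$.

By (ii) again, we can choose $y_1$, and then $\gamma$ as in Lemma 5, so that $j^-$ takes all values in $(0,2M_2]$ on each of the curves
$$\Gamma_0=\{(y_0,0):0<y_0\le y_1\},\qquad\Gamma_1=\{(y_0,\gamma y_0):0<y_0\le y_1\}.$$
Thus the action is unchanged on $\Gamma_0$, it grows on $\Gamma_1$, and $\Gamma_2$ leads to escape.

**Proposition 4.** *Given $\delta\in(0,\frac12)$, let $K$ be sufficiently large, and then $h$ sufficiently large in terms of $K$. Every path in $\Pi$ along which $J$ runs from $1-\delta$ to $1+\delta$ and $\theta$ varies by at most $1$ contains an escaping point.*

*Proof.* Choose $\kappa\in(0,1)$ with
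$$(1+\kappa)^5<\min\{1+g,\ M_2/M_1,\ 1+\delta\}.$$
The actions $j^\pm$ on $\Gamma_0$ and $\Gamma_1$, and $j^-$ on $\Gamma_2$, are bounded. Choose $L>100M_2$ so large that the relative errors in (4), (15) and Lemma 2 are below $\kappa/100$ for these actions.

Carry the three curves back to $\tau=-L$ by (13). On each of them a continuous determination of $\Theta$ is bounded, say $|\Theta|\le m_0$. For $\Gamma_0$ and $\Gamma_1$ this holds because, after rescaling, $\Theta$ extends continuously to $y_0=0$. Put $m_1=2m_0+4\pi+2L^2+1$.

A *$j_0$-arc* is a path of states in $\Pi$ at $\varphi\equiv L/\sqrt\lambda\pmod\pi$ with two properties:

* $j$ runs from $j_0$ to $(1+\kappa)j_0$ without leaving this interval;
* $\Theta$ varies by at most $m_1$.

By (4), the given path flows to a path that contains a $j_0$-arc with $K/2\le\sqrt\lambda\,j_0\le2K$. For large $h$ this $j_0$ is less than $M_1$.

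Now consider any $j_0$-arc with $\sqrt\lambda\,j_0\ge K/2$ and $(1+\kappa)^2j_0\le M_2$. Follow it to the time $\tau=-L$ before the next crossing.

*Winding.* By Lemma 2, each action changes by a relative amount of at most $\kappa/100$. By (10), the phases at the two ends now differ by at least
$$3\kappa\sqrt\lambda\,j_0-m_1-O(1),$$
which exceeds $2m_0+4\pi$ for large $K$. Take a subpath on which $\Theta$ traverses an interval of length $2m_0+4\pi$ without leaving it.

In the $(\Theta,j)$ plane, this subpath crosses a rectangle from one side to the other. Suitable $2\pi$-translates of $\Gamma_0$ and $\Gamma_1$ cross the same rectangle from bottom to top. So the subpath meets both curves. It also meets $\Gamma_2$ if
$$(1+\kappa)M_1\le j_0\le M_2/(1+\kappa)^2. \tag{16}$$

*Growth.* At the point on $\Gamma_0$, the solution of (13) is even, so $j(L)=j(-L)\le(1+\kappa)(1+\kappa/50)j_0$. At the point on $\Gamma_1$, Lemma 5 and (15) give $j(L)>(1+\kappa)^4j_0$.

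Move along the subpath from the first point towards the second. Continue as long as the solution of (13) exists on $[-L,L]$ and has $j(L)\le(1+\kappa)^4j_0$. Such solutions have $|y(\pm L)|<1$. Since $|y|$ is convex wherever $|y|>1$, they satisfy $|y|\le1$ on all of $[-L,L]$. They are therefore uniformly bounded, together with $y'$, and the motion can only stop at a point where $j(L)=(1+\kappa)^4j_0$.

On this portion the true orbits follow (13) with relative error $o(1)$ as $h\to\infty$. Their actions at $\tau=L$ therefore cover $[(1+\kappa)^2j_0,(1+\kappa)^3j_0]$. To control the phase, measure it with the constant frequency $L$ throughout the passage. Then (13) gives
$$\Theta'=L\sin^2\Theta+L^{-1}\tau^2(1-y^2)\cos^2\Theta\in[0,L],$$
so the phase at $\tau=L$ varies by at most $m_1$ along the portion. We have obtained a $(1+\kappa)^2j_0$-arc.

*Escape.* Repeating the growth step, we reach a $j_0$-arc satisfying (16), because the endpoints in (16) have ratio greater than $(1+\kappa)^2$. One of its orbits passes through $\Gamma_2$ at $\tau=-L$.

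For large $h$, this orbit reaches a state with $y=z>2$, $\dot y>0$ and $x\dot x>0$, where $|x|$ is of order $h^{1/4}$. The brackets in (2) and its permutations are all positive there. Hence $|x|$, $y$ and $z$ keep increasing and accelerating, and the orbit escapes. ∎

### 4.4 General overview

We now combine the three cases.

*Proof of the Theorem.* The constant $\delta$ of Section 4.2 does not depend on $K$. Choose $K$ so large that Propositions 2–4 apply and $\dim_H\Lambda>4-\varepsilon$. Then choose $h_0$ so that, for all $h\ge h_0$, Proposition 4 applies and $\tilde A$ lies in the required neighbourhood of $A$. This is possible by Proposition 1.

By Propositions 3 and 4, the closure of $\bigcup F^n(\mathcal C)$ contains an escaping point. Escape is an open condition, so some point $\mathbf p(I^*)\in\mathcal C$ escapes. Let $\mathsf g$ range over $\{\pm1,\pm R\}$. By symmetry, the four points $\mathsf g\,\mathbf p(I^*)$, each taken with both signs of $\dot x$, lie in the eight different basins.

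Take a point $\mathbf p_1\in\Lambda$ with either sign of $\dot x$. Fix $\mathsf g$ and a desired final sign of $\dot x$. For large $l$, form an itinerary as follows.

1. Copy the itinerary of $\mathbf p_1$ for all $n\le l$.
2. If $\mathsf g=\pm R$, append the chain from $\mathcal Q$ to $R\mathcal Q$.
3. Append $l$ or $l+1$ copies of $(\mathsf g\mathsf t,c^*)$, and prescribe the final value $I^*$.

Since the sign of $\dot x$ alternates, one of the two choices in step 3 gives the desired final sign. By (a), this itinerary is realized by an orbit. By (b), the orbit passes within $O(2^{-l})$ of $\mathbf p_1$ and ends within $O(2^{-l})$ of $\mathsf g\,\mathbf p(I^*)$. For large $l$ it therefore lies in the chosen basin.

So $\mathbf p_1$ belongs to the closure of every basin. Its own orbit is bounded, so it belongs to none of them, and $\mathbf p_1\in W_h$.

The orbits through $\Lambda$, with both signs of $\dot x$, form a compact invariant subset of $W_h$. This subset contains a diffeomorphic copy of the product of $\Lambda$ with an interval. Its dimension is therefore at least $\dim_H\Lambda+1>5-\varepsilon$ [23]. ∎

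**Corollary.** *Let $h\ge h_0$. Let $\mathcal F(t)$ be the fraction of the Liouville volume of $\{H=h,\ |\mathbf x|^2\le3h\}$ formed by the points whose $t$-neighbourhood meets all eight basins. Then $\mathcal F(t)\ge t^{\varepsilon}$ for all small $t>0$. In particular, the uncertainty exponent $\limsup_{t\to0}\log\mathcal F(t)/\log t$ tends to zero as $h\to\infty$.*

*Proof.* Every point at distance less than $t$ from the compact set of the Theorem is counted by $\mathcal F(t)$. The lower box dimension of that set is at least its Hausdorff dimension, which exceeds $5-\varepsilon$. ∎

Finally, we compare with the criterion of [10], where an orbit is assigned to the channel in which it first reaches $Q=h$. The orbits through $\Lambda$ satisfy $Q=O(h^{3/4})$ at all times, so they never reach the cutoff. The escaping orbit of Proposition 4 obeys the same bound until its final outward run. During that run $Q$ increases strictly, and the orbit crosses the cutoff transversally in its final octant. Its escape is thus an open condition for this criterion too, and the proof above applies unchanged.

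## 5 Discussion and conclusions

We have studied the basins of escape of the eight-channel oscillator at high energy. The results can be summarized as follows.

1. At every sufficiently large energy the basin boundaries are fractal. Their Hausdorff dimension tends to $5$, the dimension of the energy surface.
2. The same holds for the set of points where all eight basins meet. The uncertainty exponent tends to zero, even if one only asks to rule out a single channel.
3. The trapped orbits responsible for this run back and forth along a coordinate axis, and they are coded by a full shift. Orbits arbitrarily close to them gain transverse action at successive passages through the centre and leave through any prescribed channel.

These conclusions do not conflict with the grids of [10]. Those grids show what fraction of a two-dimensional slice looks smooth at a fixed resolution. The dimension describes arbitrarily fine scales, and our set lies in a thin tube around the axis. The Theorem does show that the growth of well-formed basins cannot be extrapolated to a loss of fractality at high energy.

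Some questions remain open. The threshold $h_0$ is not explicit, so the Theorem does not cover the range $7.5\le h\le18.5$ examined in [10]. It concerns the whole energy surface rather than particular slices. We have also not shown that every boundary point is a Wada point, or that the dimension equals $5$ at any finite energy.
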